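\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}^d}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Global weak solutions of the Camassa-Holm equation in two and three dimensions by use of nonnegative stresses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global finite-energy weak solutions of the periodic Camassa-Holm equation in two and three space dimensions. They exist for every initial datum in $H^2$ and for a residual set of data in the energy space $H^1$, and their energy exceeds the initial energy by less than any prescribed amount. For a dense set of data in $H^1$ we obtain infinitely many global solutions which conserve the energy and infinitely many which dissipate it, all with bounded divergence. Hence, in contrast to dimension one, the energy inequality and an Oleinik bound on the divergence do not select a unique solution. We also show that the energy need not have bounded variation in time.
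\end{abstract}
{\bf MSC Classification 2020:} 35Q35, 35D30, 35A01, 35A02

\section{Introduction}

The Camassa-Holm equation in $d$ space dimensions,
\begin{equation}\label{CH}
m_t+(u\cdot\nabla)m+(\nabla u)^Tm+(\dv u)\,m=0,\qquad m=u-\Delta u,
\end{equation}
goes back to Holm, Marsden and Ratiu \cite{HMR} and is also known as the Euler-Poincar\'e or EPDiff equation, see \cite{HM}. The unknown $u(t,x)\in\mathbb R^d$ is a velocity and $m$ is the corresponding momentum. We take $x$ in the torus $\T=\mathbb R^d/\mathbb Z^d$. For $d=1$, \eqref{CH} is the shallow water equation of \cite{CH}. Smooth solutions conserve the energy
\[
E(u)=\frac12\int_{\T}\big(|u|^2+|\nabla u|^2\big)dx ,
\]
but they may break in finite time, so a global theory requires weak solutions.

On the line such a theory is available. Xin and Zhang \cite{XZ} proved global existence for all $H^1$ data, and Bressan and Constantin \cite{BC1,BC2} constructed semigroups of conservative and dissipative solutions. Conservative solutions are unique by \cite{BCZ}. Jamr\'oz \cite{J1} used nonunique characteristics to show that the energy of an \emph{arbitrary} weak solution cannot vary wildly: the densities $(u_x^\pm)^2$ are weakly of bounded variation in time. His aim was the uniqueness of dissipative solutions, which are defined by the energy inequality and the Oleinik bound $u_x\le C(1+1/t)$. He proved it in \cite{J2}; a different approach is due to Grunert \cite{Gr}.

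Much less is known for $d\ge2$. Chae and Liu \cite{CL} gave a weak formulation, proved local existence of classical solutions and excluded nontrivial stationary solutions in $H^1(\mathbb R^d)$. Li, Yu and Zhai \cite{LYZ} proved blow-up and global regularity for certain classes of radial data. To the best of our knowledge, no global existence theorem for general large data is available, even if the data are smooth. The one-dimensional methods use the ordering of characteristics and a Riccati equation for the slope with a bounded source, and both are lost. We therefore ask:

\medskip
\emph{Does the Camassa-Holm equation have global finite-energy solutions in several dimensions, and do conditions on the energy make them unique?}
\medskip

For $d=2,3$ we answer the first question affirmatively, for all data in $H^2$ and for generic data in $H^1$. We answer the second negatively, for conservation as well as dissipation of the total energy.

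The closest earlier results concern incompressible fluids. De Lellis and Sz\'ekelyhidi \cite{DS} showed that energy conditions do not give uniqueness for the Euler equations. Wiedemann \cite{W} obtained global weak solutions, and Sz\'ekelyhidi and Wiedemann \cite{SW} proved that the data with many admissible solutions are dense. Beekie and Novack \cite{BN} constructed nonconservative solutions of the Euler-$\alpha$ equations, the incompressible relative of \eqref{CH}. All these works use convex integration: one solves the equation up to an error $\dv R$ and replaces the stress $R$ by oscillations of the velocity. We follow this scheme, but \eqref{CH} has no pressure which could absorb the trace of $R$. We shall need $R\ge0$ pointwise at every stage, as for the metric defect in Nash's work \cite{Na}. Two observations make this possible.
\begin{itemize}
\item A nonnegative stress of \emph{arbitrarily small} total mass prevents wave breaking, if it is placed where the compression is strongest.
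\item A positive definite stress can be converted into kinetic energy of thin shear layers in such a way that the remaining stress is again positive definite.
\end{itemize}

Our results have the following limits. Existence for \emph{every} $H^1$ datum remains open. We obtain the exact energy inequality only for a dense set of data; for the other data we allow an arbitrarily small excess. We do not claim that our solutions are vanishing viscosity limits, and we do not decide whether a principle of maximal dissipation selects a solution for $d\ge2$.

\section{Main results}

From now on $d\in\{2,3\}$. We write $(\nabla u)_{ik}=\partial_ku_i$ and $(\dv S)_i=\partial_kS_{ik}$, summing over repeated indices. Integrals without a domain are over $\T$, and $\bar u=\int u\,dx$. Equation \eqref{CH} reads $m_t+B(u)=0$, where
\begin{align}
B(u)&=\dv\Big[m\otimes u+\tfrac12\big(|u|^2+|\nabla u|^2\big)I-(\nabla u)^T\nabla u\Big]\label{B1}\\
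&=\dv\Big[u\otimes u+\tfrac12|u|^2I+Q(\nabla u)-\partial_j(u_j\nabla u)\Big],\label{B2}\\
Q(A)&=AA^T-A^TA+\tfrac12|A|^2I.\nonumber
\end{align}
By \eqref{B2}, $B$ is a continuous map from $H^1$ to distributions, and
\begin{equation}\label{Bbound}
|\langle B(u),\varphi\rangle|\le C\|u\|_{H^1}^2\|\varphi\|_{C^2}.
\end{equation}

\begin{definition}[Weak solutions]
A function $u\in C(\mathcal I;L^2)\cap L^\infty_{loc}(\mathcal I;H^1)$ is a weak solution on a time interval $\mathcal I$ if $m_t+B(u)=0$ in the sense of distributions.
\end{definition}

Weak solutions conserve $\bar u$, so that $E(u)\ge\frac12|\bar u|^2$, with equality only for constants. Our first result concerns existence.

\begin{theorem}\label{Th_ex}
There is a residual set $\mathcal G\subset H^1(\T;\mathbb R^d)$ containing $H^2(\T;\mathbb R^d)$ with the following property. For every $u_0\in\mathcal G$ and every $\delta>0$ there are infinitely many weak solutions $u$ on $[0,\infty)$ such that $u(0)=u_0$, $u\in C((0,\infty);H^1)$ and
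\[
E(u(t))\le E(u_0)+\delta\quad\text{for all }t\ge0 .
\]
\end{theorem}

The second result shows that, for a dense set of data, no excess is needed and the energy can be prescribed.

\begin{theorem}\label{Th_non}
There is a dense set $\mathcal W\subset H^1(\T;\mathbb R^d)$ with the following property. For every $u_0\in\mathcal W$ there are $T_*>0$ and a continuous function $e_*$, which decreases strictly from $E(u_0)$ to $\frac12|\bar u_0|^2$ on $[0,T_*]$ and is constant afterwards, such that the following holds. Let $e=e_*$, or let $e$ be any continuous function with $e(0)=E(u_0)$ and $e>e_*$ on $(0,\infty)$. Then there are infinitely many weak solutions
\[
u\in C([0,\infty);H^1)\cap C([0,\infty)\times\T)
\]
with $u(0)=u_0$, $\dv u\in L^\infty((0,\infty)\times\T)$ and $E(u(t))=e(t)$ for all $t\ge0$.
\end{theorem}

In particular, each $u_0\in\mathcal W$ gives rise to infinitely many solutions of each of the following kinds:
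\begin{itemize}
\item solutions with constant energy,
\item solutions with nonincreasing energy and $\dv u\le C$, which become constant in finite time,
\item solutions whose energy is bounded but nowhere differentiable, and hence of unbounded variation on every interval.
\end{itemize}

Both theorems rely on a relaxation of \eqref{CH}.

\begin{definition}[Subsolutions]
A subsolution on an open interval $\mathcal I$ is a pair $(u,R)$ such that
\begin{itemize}
\item $u\in C(\mathcal I;H^1)\cap L^\infty_{loc}(\mathcal I;H^2)$,
\item $t\mapsto R(t)$ is a weakly measurable, locally bounded family of measures on $\T$ with values in symmetric nonnegative matrices,
\item $m_t+B(u)+\dv R=0$ in the sense of distributions.
\end{itemize}
It is called \emph{regular} if $u$ and $R$ are smooth and $R$ is positive definite everywhere. Its \emph{total energy} is
\[
\cE(t)=E(u(t))+\frac1d\int\tr R(t).
\]
\end{definition}

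\begin{theorem}\label{Th_rel}
Let $(u,R)$ be a subsolution on $\mathcal I$. Let $e_0,e,\eta$ be continuous functions on $\mathcal I$ with $\cE\le e_0$ a.e., $e_0<e$ and $\eta>0$. Then there are infinitely many weak solutions $v\in C(\mathcal I;H^1)\cap C(\mathcal I\times\T)$ such that
\[
E(v(t))=e(t),\qquad \sup_x|v(t,x)-u(t,x)|\le\eta(t)\qquad\text{for all }t\in\mathcal I .
\]
Moreover, $\dv v$ is smooth and $\|\dv v\|_{L^\infty(\mathcal I\times\T)}\le\|\dv u\|_{L^\infty(\mathcal I\times\T)}$.
\end{theorem}

\section{Framework and strategy of proof}

The argument has four steps.
\begin{enumerate}
\item A diagonal matrix field whose $i$-th entry does not depend on $x_i$ has zero divergence (such fields appear in \cite{Se}). Adding one, we make any stress nonnegative, at a cost measured by its suprema along coordinate lines. For the errors produced by mollifying an $H^2$ velocity this cost is small. Hence every subsolution can be approximated by regular ones.
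\item The growth of $\|m\|_{L^2}$ is controlled by the largest rate of compression
\begin{equation}\label{Lambda}
\Lambda(u)=\max_{x\in\T,\ |\omega|=1}\big(-\omega\cdot\nabla u(x)\,\omega\big).
\end{equation}
A nonnegative stress of mass $\varrho$ located where the maximum is attained dissipates energy at the rate $\varrho\Lambda$. Thus $\int\Lambda\,dt$ is finite, however small $\varrho$ is. By convexity of $\Lambda$, the stress itself does not increase $\|m\|_{L^2}$. This gives global subsolutions.
\item We add to a regular subsolution thin shear layers transported by its flow. Transported phases and concentrated profiles are familiar from \cite{BDIS,BV}. Here the error which is linear in the shear is not small pointwise. We control it by giving the shear one sign inside the layers, and by moving a little tangential stress into them.
\item We repeat the previous step until no stress is left. Combined with a stability estimate, the iteration also reaches a residual set of $H^1$ data.
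\end{enumerate}
The first three steps occupy Sections \ref{Sec_stress}, \ref{Sec_sub} and \ref{Sec_transfer}. Theorems \ref{Th_rel}, \ref{Th_ex} and \ref{Th_non} are proved in Sections \ref{Sec_rel}, \ref{Sec_ex} and \ref{Sec_non}, respectively.

\section{Nonnegative stresses and regularization}\label{Sec_stress}

For a vector field $f$ let
\[
\cR f=\nabla g+(\nabla g)^T-(\dv g)I,\qquad g=\Delta^{-1}(f-\bar f).
\]
Then $\cR f$ is symmetric, has mean zero and satisfies $\dv\cR f=f-\bar f$. By the Calder\'on-Zygmund and Schauder estimates, $\cR$ is bounded from $W^{-1,p}$ to $L^p$ and from $L^p$ to $W^{1,p}$ for $1<p<\infty$, and
\begin{equation}\label{Schauder}
\|\cR f\|_{C^0}\le C\|f\|_{C^0},\qquad\|\cR\dv S\|_{C^0}\le C\|S\|_{C^{1/2}} .
\end{equation}

\begin{lemma}\label{Lem_S}
Let $1<p<\infty$. There is a continuous map $\cS$ from the vector fields in $L^p$ with mean zero to the symmetric nonnegative matrix fields in $L^1$ such that
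\[
\dv\cS f=f,\qquad\int\tr\cS f\le C\|f\|_{W^{-1,p}}^{1-1/p}\|f\|_{L^p}^{1/p}.
\]
\end{lemma}
\begin{proof}
Let $S=\cR f$, and let $\sigma_i$ be the essential supremum of $|S|$ with respect to the variable $x_i$. Put $\cS f=S+\operatorname{diag}(\sigma_1,\dots,\sigma_d)$. This matrix is nonnegative, since $\sigma_i\ge|S|$ for every $i$. Its divergence is $f$, since $\partial_i\sigma_i=0$. On almost every line,
\[
\sigma_i^p\le\int_0^1\big(|S|^p+p|S|^{p-1}|\partial_iS|\big)dx_i .
\]
Hence $\|\sigma_i\|_{L^p}^p\le C\|S\|_{L^p}^{p-1}\|S\|_{W^{1,p}}$, which gives the estimate. The same bound applied to differences gives continuity.
\end{proof}

\begin{lemma}\label{Lem_reg}
Let $(u,R)$, $e_0,e,\eta$ be as in Theorem \ref{Th_rel}. There is a regular subsolution $(u',R')$ on $\mathcal I$ with total energy $\cE'<e$ and
\[
\|u'(t)-u(t)\|_{H^1}+\|u'(t)-u(t)\|_{C^0}\le\eta(t).
\]
Moreover, $u'(t)$ is an average of spatial translates of the functions $u(s)$, $|s-t|<1$.
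\end{lemma}
\begin{proof}
{\bf Mollification in space.} Let $M(t)$ be a continuous majorant of $\|u(t)\|_{H^2}$. Let $J$ be the convolution with a standard nonnegative mollifier $j_\epsilon$, where $\epsilon=\zeta(t)^2$ and $\zeta>0$ is a smooth function to be chosen. Put $v=Ju$ and $n=Jm$. Then
\[
n_t+B(v)+\dv JR=f_1+f_2,\qquad f_1=\dot\epsilon\,(\partial_\epsilon j_\epsilon)*m,\quad f_2=B(Ju)-JB(u).
\]
We have $\partial_\epsilon j_\epsilon=-\dv(\epsilon^{-1}x\,j_\epsilon)$. Therefore $\|f_1\|_{H^{-1}}\le C|\dot\epsilon|M$ and $\|f_1\|_{L^2}\le C|\dot\epsilon|\epsilon^{-1}M$.

Write \eqref{B1} as $B(u)=\dv[m\otimes u+G(u)]$. Then $f_2=\dv(S_1+S_2)$, where
\[
S_1(x)=\int j_\epsilon(x-y)\,m(y)\otimes\big(Ju(x)-u(y)\big)dy,\qquad S_2=G(Ju)-JG(u).
\]
Since $H^2\subset W^{1,6}$, we have $\|Ju-u(\cdot-y)\|_{L^6}\le C\epsilon M$ for $|y|\le\epsilon$. A derivative of $S_1$ falls either on $j_\epsilon$ or on $Ju$. Next, $G(u)$ and $G(Ju)$ are bounded by $CM^2$ in $W^{1,3/2}$, and $\|Ju-u\|_{H^1}\le C\epsilon M$. By H\"older's inequality these facts give
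\[
\|S_i\|_{L^{3/2}}\le C\epsilon M^2,\qquad\|S_i\|_{W^{1,3/2}}\le CM^2,\qquad i=1,2 .
\]
Set $R_1=JR+\cS(-f_1)+\cS(-f_2)$. Then $(v,R_1)$ is a subsolution. By Lemma \ref{Lem_S} with $p=2$ and $p=3/2$, its total energy is at most
\[
\cE+C\big(|\dot\zeta|M+\zeta^{2/3}M^2\big).
\]
Also $\|v-u\|_{H^{7/4}}\le C\zeta^{1/2}M$, and $H^{7/4}\subset C^0$. Let $\{\chi_k\}$ be a locally finite smooth partition of unity on $\mathcal I$ with compact supports. Take $\zeta=\sum c_k\chi_k$ with sufficiently small $c_k>0$. Then the total energy of $(v,R_1)$ is at most $e_1=(e_0+e)/2$, and $v$ is within $\eta/2$ of $u$.

{\bf Mollification in time.} Note that $v\in C(\mathcal I;C^l)$ for every $l$. Let $H_k$ be space-time mollifiers with small radii, and put $u'=\sum\chi_kH_kv$ and $R_2=\sum\chi_kH_kR_1$. Then
\[
m'_t+B(u')+\dv R_2=\sum\dot\chi_k(H_kn-n)+B(u')-\sum\chi_kH_kB(v)=:f_3 .
\]
The field $f_3$ is smooth and has mean zero. By the choice of the radii we can make $\|f_3(t)\|_{C^0}$ and $\|u'(t)-v(t)\|_{C^1}$ smaller than any given positive continuous function. Since $\frac1d\int\tr R_1$ is bounded by the continuous function $e_1-E(v)$, we can also achieve $E(u')+\frac1d\int\tr R_2<(e_1+e)/2$. It remains to put $R'=R_2-\cR f_3+\rho(t)I$, where $\rho$ is smooth and $\|\cR f_3(t)\|_{C^0}<\rho(t)<(e-e_1)(t)/2$.
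\end{proof}

\section{Subsolutions which do not break}\label{Sec_sub}

For smooth $u$, integration by parts gives $\langle B(u),u\rangle=0$ and, with $\Lambda$ as in \eqref{Lambda},
\begin{equation}\label{Bm}
\langle B(u),m\rangle=\int\Big(m\cdot\nabla u\,m+\frac12|m|^2\dv u\Big)dx\ge-\Big(1+\frac d2\Big)\Lambda(u)\|m\|_{L^2}^2 .
\end{equation}

\begin{proposition}\label{Prop_sub}
Let $u_0\in H^2$, $\varrho>0$ and $0<T<\infty$. Let $f\in L^\infty(0,T;L^2)$ have spatial mean zero, and let $\nu\ge0$ be continuous on $[0,T)$. There exist $u\in C([0,T);H^1)$ with $u(0)=u_0$ and nonnegative matrix measures $R(t)$ with $\int\tr R(t)=\varrho$ such that
\begin{align}
m_t+B(u)+\dv R&=f-\nu(m-\bar u_0),\label{forced}\\
\frac d{dt}E(u)&\le\int f\cdot u\,dx-\nu\|u-\bar u_0\|_{H^1}^2\label{enineq}
\end{align}
in the sense of distributions. Moreover, $\|m(t)\|_{L^2}\le M$ on $[0,T)$, where $M$ depends only on $\|u_0\|_{H^2}$, $\varrho$ and $F=\|f\|_{L^1(0,T;L^2)}$.
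\end{proposition}
\begin{proof}
Let $P_n$ be the orthogonal projection onto the space $X_n$ of trigonometric polynomials of degree at most $n$. For $u\in X_n$ and $\sigma>0$ define
\[
\Psi(u)=\frac1\sigma\log\int_{\T}\int_{\mathbb S^{d-1}}e^{-\sigma\,\omega\cdot\nabla u\,\omega}\,d\omega\,dx,\qquad
R[u]=\varrho\,e^{-\sigma\Psi(u)}\int_{\mathbb S^{d-1}}e^{-\sigma\,\omega\cdot\nabla u\,\omega}\,\omega\otimes\omega\,d\omega,
\]
where $d\omega$ is the normalized surface measure. Then
\[
R[u]\ge0,\qquad\int\tr R[u]=\varrho,\qquad\langle\dv R[u],v\rangle=\varrho\,\Psi'(u)v\quad\text{for }v\in X_n .
\]
The function $\Psi$ is smooth and $\Psi(0)=0$. It is convex by H\"older's inequality and nonnegative by Jensen's inequality. It is also invariant under translations. As $e^{s\Delta}u$ is an average of translates of $u$, we get $\Psi(e^{s\Delta}u)\le\Psi(u)$, and so $\Psi'(u)\Delta u\le0$. Consequently,
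\begin{equation}\label{Psi}
\Psi'(u)m\ge\Psi'(u)u\ge\Psi(u)\ge0 .
\end{equation}
As $\sigma\to\infty$, $\Psi$ increases to $\Lambda$. By Dini's theorem we can fix $\sigma=\sigma(n)$ so that $\Lambda\le\Psi+1/T$ on the compact set $\{u\in X_n:\|u\|_{H^1}\le M_0\}$, where $M_0=\|u_0\|_{H^1}+F$.

Consider the ordinary differential equation in $X_n$
\[
m_t+P_n\big(B(u)+\dv R[u]\big)=P_nf-\nu(m-\bar u_0),\qquad u(0)=P_nu_0 .
\]
It preserves the mean. Testing with $u$ and using \eqref{Psi} we find
\[
\frac d{dt}E(u)+\varrho\,\Psi(u)\le\int f\cdot u\,dx-\nu\|u-\bar u_0\|_{H^1}^2 .
\]
Thus the solution exists on $[0,T)$, $\|u\|_{H^1}\le M_0$, and
\[
\int_0^T\Lambda(u)\,dt\le1+\varrho^{-1}\big(E(u_0)+FM_0\big).
\]
Testing with $m\in X_n$ and using \eqref{Bm} and \eqref{Psi} we find
\[
\frac12\frac d{dt}\|m\|_{L^2}^2\le\Big(1+\frac d2\Big)\Lambda(u)\|m\|_{L^2}^2+\|f\|_{L^2}\|m\|_{L^2}.
\]
Gronwall's inequality gives $\|m\|_{L^2}\le M$, with $M$ independent of $n$, $T$ and $\nu$.

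By \eqref{Bbound}, each Fourier coefficient of $m$ is locally Lipschitz on $[0,T)$, uniformly in $n$. Hence, along a subsequence, the velocities converge in $C([0,T'];H^1)$ for every $T'<T$, and the stresses converge weakly-$*$ in the dual of $L^1(0,T;C(\T))$. The limit has all the stated properties.
\end{proof}

\begin{corollary}\label{Cor_sub}
For every $u_0\in H^2$ and $\delta>0$ there are $T>0$ and a subsolution $(u,R)$ on $(0,\infty)$ such that $u(t)\to u_0$ in $H^1$ as $t\to0$, $\cE\le E(u_0)+\delta$, and $(u,R)=(\bar u_0,0)$ for $t\ge T$.
\end{corollary}
\begin{proof}
Apply Proposition \ref{Prop_sub} with $f=0$, $\varrho=\delta$ and $\nu=2/(T-t)$. Since $\|u-\bar u_0\|_{H^1}^2=2E(u)-|\bar u_0|^2$, inequality \eqref{enineq} gives $E(u)\le E(u_0)$ and
\[
\|u(t)-\bar u_0\|_{H^1}\le(1-t/T)^2\|u_0\|_{H^1}.
\]
By \eqref{forced}, $u$ is a subsolution on $(0,T)$ with the stress $R+\nu\,\cS(m-\bar u_0)$. By Lemma \ref{Lem_S} with $p=2$,
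\[
\nu\int\tr\cS(m-\bar u_0)\le C\nu\|u-\bar u_0\|_{H^1}^{1/2}M^{1/2}\le\frac{C}{T}\|u_0\|_{H^1}^{1/2}M^{1/2}.
\]
As $M$ does not depend on $T$, this is at most $\delta$ for large $T$. Then $\cE\le E(u_0)+2\delta/d$. Finally, we extend the pair by $(\bar u_0,0)$.
\end{proof}

We shall also use the following instance of the relative energy method \cite{Da}.

\begin{lemma}\label{Lem_stab}
Let $u$ be smooth on $[0,T]\times\T$ and put $f=m_t+B(u)$. Let $v\in C([0,T];L^2)\cap L^\infty(0,T;H^1)$ and $n=v-\Delta v$ satisfy $n_t+B(v)+\dv R=f$, where $R\ge0$ and $\int\tr R\le\varrho$. Suppose that $E(v(t))\le E(v(0))+\int_0^t\int f\cdot v$ for all $t$. Then
\[
\sup_{[0,T]}\|v-u\|_{H^1}^2\le C\big(\|v(0)-u(0)\|_{H^1}^2+\varrho\big),
\]
where $C$ depends only on $u$ and $T$.
\end{lemma}
\begin{proof}
Let $z=v-u$, so that $E(z)=E(v)+E(u)-\langle n,u\rangle$. Testing the equation for $v$ with $u$, we obtain
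\[
E(z(t))-E(z(0))\le\int_0^t\big(\langle B(v),u\rangle+\langle B(u),v\rangle+\langle\dv R,u\rangle\big)ds .
\]
The functional $u\mapsto\langle B(u),u\rangle$ vanishes identically, and so does its derivative in the direction $z$. Since $B$ is quadratic, this yields $\langle B(v),u\rangle+\langle B(u),v\rangle=\langle B(z),u\rangle$. We conclude by \eqref{Bbound} and Gronwall's inequality.
\end{proof}

\begin{remark}\rm
With $f=0$ and $R=0$, the lemma shows that a weak solution with $E(u(t))\le E(u_0)$ coincides with the smooth solution as long as the latter exists. Hence one cannot take $\delta=0$ in Theorem \ref{Th_ex} and keep nonuniqueness for all data (consider constants), and $\mathcal W$ contains no smooth function.
\end{remark}

\section{Transfer of energy from the stress to the velocity}\label{Sec_transfer}

Denote the eigenvalues of a symmetric matrix $S$ by $r_1(S)\le\dots\le r_d(S)$. One layer of oscillations will remove an amount of stress proportional to $r_2$. For $d=3$ we must therefore keep the stress away from matrices of rank one. To this end, for $K\ge2$ we define
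\[
\Upsilon(S)=\big(r_3-K(r_1+r_2)\big)^+\quad\text{if }d=3,\qquad\Upsilon=0\quad\text{if }d=2 .
\]
Since $r_3-K(r_1+r_2)=(K+1)r_3-K\tr S$, the function $\Upsilon$ is convex and positively homogeneous, hence subadditive and Lipschitz continuous. In both dimensions,
\begin{equation}\label{trUps}
\tr S\le(2K+2)\,r_2(S)+\Upsilon(S)\qquad\text{for }S\ge0 .
\end{equation}

\begin{lemma}\label{Lem_step}
For every $K\ge2$ there is $\gamma\in(0,1)$ with the following property. Let $(u,R)$ be a regular subsolution on $\mathcal I$, let $\mathcal J\subset\operatorname{int}\mathcal J'$ with $\mathcal J,\mathcal J'\subset\mathcal I$ compact intervals, and let $\eta>0$. Then there is a regular subsolution $(u',R')$, equal to $(u,R)$ outside $\mathcal J'$, such that $\dv u'=\dv u$ and
\begin{gather}
|u'-u|\le\eta,\qquad|\cE'-\cE|\le\eta,\qquad\int\Upsilon(R')\le\int\Upsilon(R)+\eta\qquad\text{for }t\in\mathcal I,\label{step1}\\
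\int\tr R'\le(1-\gamma)\int\tr R+\gamma\int\Upsilon(R)+\eta\qquad\text{for }t\in\mathcal J.\label{step2}
\end{gather}
\end{lemma}

\begin{proof}
We use three parameters, chosen in this order: a small mesh size $h\in1/\mathbb N$, a large slope $L$ and a large frequency $\lambda$. Constants $C$ depend on none of them, and constants $C_h$ may depend on $h$. We write $D_t=\partial_t+u\cdot\nabla$.

\medskip
{\bf Cells.} Divide $\T$ into cubes of side $h$. In each cube choose two disjoint open balls $\mathcal B_0,\mathcal B_1$ of radius $h/5$. A \emph{cell} is a cylinder
\[
\big((j-1)h,(j+1)h\big)\times\mathcal B_{j\bmod2},\qquad j\in\mathbb Z,
\]
for which $[(j-\frac12)h,(j+\frac12)h]$ meets $\mathcal J$. Its \emph{core} is the concentric closed cylinder of half the height and half the radius. The cells are disjoint and, for small $h$, lie in $\mathcal J'\times\T$. At every time $t\in\mathcal J$, each cube contains the section of a core.

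Fix a cell with centre $z_0=(t_0,x_0)$. Let $\xi_0,\tau_0$ be orthonormal eigenvectors of $R(z_0)$ for the eigenvalues $r_1$ and $r_d$, respectively. On the cell let $\Phi$ solve
\[
D_t\Phi=0,\qquad\Phi(t_0,x)=\xi_0\cdot(x-x_0).
\]
Put $\xi=\nabla\Phi/|\nabla\Phi|$, $\Pi=I-\xi\otimes\xi$ and $\tau=\Pi\tau_0/|\Pi\tau_0|$. The derivatives of $\xi$ and $\tau$ are bounded uniformly over all cells. In particular, $|\xi-\xi_0|+|\tau-\tau_0|\le Ch$. Define
\[
N=Q'(\nabla u)[\tau\otimes\xi]-D_t(\tau\otimes\xi)-(\dv u)\,\tau\otimes\xi,\qquad c=\xi\cdot N\xi .
\]
Replacing $\tau_0$ by $-\tau_0$ changes the sign of $c$. We may thus assume $c(z_0)\le0$, whence
\begin{equation}\label{csign}
c\le Ch\quad\text{on the cell.}
\end{equation}
Let $0\le\chi\le1$ be smooth, compactly supported in the cell and equal to $1$ on the core. Put
\[
a=\Big(\frac{r_2(R(z_0))}{K+3}\Big)^{1/2}\chi^2,\qquad b=a\,\Pi N\xi-(D_ta)\,\tau .
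\]
Then $b\perp\xi$ and $|b|^2\le C_ha$. Let $0\le\beta\le h$ be smooth, compactly supported in the cell and equal to $h$ on $\operatorname{supp}a$. The objects below are defined cell by cell and summed over the cells.

\medskip
{\bf Profiles.} We write $\langle\cdot\rangle$ for the mean of a $1$-periodic function of $s\in\mathbb R$. Fix nonnegative $g,\tilde g\in C_c^\infty(0,1)$ with $\int g^2=\int\tilde g=1$ and $\tilde g>0$ on $\operatorname{supp}g$. For $s\in[0,1]$ put $\phi_+(s)=c_LLg(L^2s)$ and $\psi(s)=L^2\tilde g(L^2s)$, and extend periodically. Let $\phi=\phi_+-\langle\phi_+\rangle$, with $c_L\to1$ chosen so that $\langle\phi^2\rangle=1$. Then $\langle\phi\rangle=0$, $\langle\psi\rangle=1$ and
\begin{equation}\label{prof}
0\le\phi_+\le CL,\qquad\langle\phi_+\rangle+\langle|\phi|\rangle\le C/L,\qquad\psi\ge L^2/C\ \text{ on }\operatorname{supp}\phi_+ .
\end{equation}

By a \emph{profile} we mean a smooth function $G(t,x,s)$ which is $1$-periodic in $s$, compactly supported in the cell and independent of $\lambda$. Profiles are always evaluated at $s=\lambda\Phi(t,x)$. The symbol $O_*$ denotes any finite sum $\sum_{j\ge1}\lambda^{-j}G_j$ with profiles $G_j$. Note that $\|O_*(t)\|_{C^{1/2}}\to0$ as $\lambda\to\infty$, uniformly in $t$.

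If $\langle G\rangle=0$ and $\partial_s\tilde G=G$, then
\begin{equation}\label{osc}
G=\dv\Big(\lambda^{-1}\tilde G\,\frac{\nabla\Phi}{|\nabla\Phi|^2}\Big)+O_*=\dv O_*+O_* .
\end{equation}
It follows that $\int G\,dx\to\int\langle G\rangle dx$ uniformly in $t$ for every profile. By approximation the same holds when $G$ is merely continuous.

\medskip
{\bf The new velocity.} Let $\phi_2$ be periodic with $\phi_2''=\phi$. Put
\[
\Omega=\frac{a\,\phi_2}{\lambda^2|\nabla\Phi|^2}(\tau\otimes\xi-\xi\otimes\tau),\qquad w=\dv\Omega,\qquad u'=u+w .
\]
As $\Omega$ is antisymmetric, $\dv w=0$. Moreover,
\[
w=\frac{a\,\phi_2'}{\lambda|\nabla\Phi|}\,\tau+\lambda^{-1}O_*,\qquad\nabla w=a\phi\,\tau\otimes\xi+O_*,\qquad\Omega_t=O_* .
\]
Since $D_t\Phi=0$ and $\tau\cdot\nabla\Phi=0$, we also have
\[
D_t\nabla w=\phi\,D_t(a\,\tau\otimes\xi)+O_*,\qquad(w\cdot\nabla)\nabla w=O_* .
\]
By \eqref{B2},
\[
m_t+B(u)=u_t+\dv\Big[u\otimes u+\tfrac12|u|^2I+Q(\nabla u)-D_t\nabla u-(\dv u)\nabla u\Big].
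\]
Subtracting this identity from the one for $u'$ we get
\begin{equation}\label{diff}
m'_t+B(u')-m_t-B(u)=\dv(\Sigma+O_*),
\end{equation}
where
\[
\Sigma=a^2\phi^2Q(\tau\otimes\xi)+\phi\big(aN-(D_ta)\,\tau\otimes\xi\big),\qquad Q(\tau\otimes\xi)=\tau\otimes\tau+\tfrac12\Pi-\tfrac12\xi\otimes\xi .
\]

\medskip
{\bf The new stress.} Define the symmetric matrices
\[
P_0=\tfrac12\Pi+\big(1+\tfrac K2\big)\tau\otimes\tau,\qquad
P_1=\tfrac12\xi\otimes\xi+\tfrac K2\tau\otimes\tau,\qquad
V=ac\,\xi\otimes\xi+b\otimes\xi+\xi\otimes b,
\]
and the profile
\[
Z=-a^2P_0+a^2\phi^2P_1-\phi V+\beta(\psi-1)\Pi .
\]
We have $P_0-P_1=Q(\tau\otimes\xi)$ and $\Sigma\xi=-\frac12a^2\phi^2\xi+\phi(ac\,\xi+b)$. Therefore
\[
\langle\Sigma+Z\rangle=0,\qquad(\Sigma+Z)\xi=0 .
\]
By the second identity, $\dv(\Sigma+Z)$ contains no term of order $\lambda$. By the first, it is a profile with mean zero in $s$. Set
\[
R'=R+Z-\cR\dv(\Sigma+Z+O_*),
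\]
with the term $O_*$ from \eqref{diff}. Then $m'_t+B(u')+\dv R'=0$, and $R'=R$ for $t\notin\mathcal J'$. By \eqref{osc} and \eqref{Schauder},
\begin{equation}\label{Rprime}
R'-(R+Z)\to0\quad\text{uniformly as }\lambda\to\infty .
\end{equation}

\medskip
{\bf Positivity.} Let $r_*>0$ be the minimum of $r_1(R)$ on $\mathcal J'\times\T$. Up to an error bounded by $Ch$, the matrix $R-a^2P_0$ equals the matrix $\hat R$ obtained by freezing $R,\xi,\tau$ at $z_0$. With $r_i=r_i(R(z_0))$, the eigenvalues of $\hat R$ are
\[
r_1,\quad r_2-\tfrac{K+3}2a^2\quad(d=2),\qquad\qquad r_1,\quad r_2-\tfrac12a^2,\quad r_3-\tfrac{K+3}2a^2\quad(d=3).
\]
Since $(K+3)a^2\le r_2$, we get $\hat R\ge\frac12R(z_0)$. Now write
\[
R+Z=(R-a^2P_0)-\beta\Pi+\langle\phi_+\rangle V+Y,\qquad Y=a^2\phi^2P_1-\phi_+V+\beta\psi\,\Pi .
\]
The sum of the first three terms is at least $(r_*/2-Ch-C_h/L)I$.

Let $X=a\phi_+\ge0$. Where $X=0$ we have $\phi_+V=0$, because $|b|^2\le C_ha$, and so $Y\ge0$. Where $X>0$ we have $\beta=h$, and \eqref{prof} gives
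\[
\frac{\phi_+^2|b|^2}{\beta\psi}\le\frac{C_h}LX,\qquad a^2\phi^2\ge X^2-\frac CLX .
\]
Hence, for $y=y_1\xi+y'$ with $y'\perp\xi$, and using \eqref{csign},
\begin{align*}
y\cdot Yy&\ge\big(\tfrac12a^2\phi^2-cX\big)y_1^2-2\phi_+|b||y_1||y'|+\beta\psi|y'|^2\\
&\ge\Big(\tfrac12X^2-\big(Ch+C_h/L\big)X\Big)y_1^2\ \ge\ -\tfrac12\big(Ch+C_h/L\big)^2|y|^2 .
\end{align*}
For small $h$ and large $L$ we obtain $R+Z\ge\frac14r_*I$ on $\mathcal J'\times\T$. By \eqref{Rprime}, $R'$ is positive definite for large $\lambda$.

\medskip
{\bf The estimates.} As $\lambda\to\infty$ we have $w\to0$ uniformly and, uniformly in $t$,
\[
E(u')-E(u)=\int m\cdot w+E(w)\to\frac12\int a^2,\qquad
\int\tr(R'-R)\to\int\tr\langle Z\rangle=-\frac d2\int a^2 .
\]
Thus $\cE'-\cE\to0$. For $t\in\mathcal J$ and small $h$, the cores and the uniform continuity of the positive function $r_2(R)$ give
\[
\int a^2\ge\frac{c_d}{K+3}\int r_2(R),
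\]
where $c_d>0$ depends only on $d$. Together with \eqref{trUps} this proves \eqref{step2}, with $\gamma$ depending only on $K$ and $d$.

It remains to estimate $\Upsilon(R')$ for $d=3$. If $\hat r_1,\hat r_2,\hat r_3$ are the eigenvalues of $\hat R$ in the order listed above, then
\[
\Upsilon(\hat R)=\max_i\Big(\hat r_i-K\sum_{j\ne i}\hat r_j\Big)^+.
\]
For $i=1,2$ the bracket is nonpositive, since $\hat r_i\le r_3\le2\hat r_3$. For $i=3$ it equals $r_3-K(r_1+r_2)-\frac32a^2$. Hence $\Upsilon(\hat R)\le\Upsilon(R(z_0))$. Moreover, $\Upsilon(P_1)=0$. By subadditivity,
\[
\Upsilon(R+Z)\le\Upsilon(R)+Ch+C_h|\phi|+Ch(\psi+1).
\]
We integrate and use \eqref{prof} and \eqref{Rprime}. For large $\lambda$ this gives $\int\Upsilon(R')\le\int\Upsilon(R)+Ch+C_h/L$, which completes \eqref{step1}.
\end{proof}

\begin{proposition}\label{Prop_red}
Let $(u,R)$, $\mathcal J,\mathcal J',\eta$ be as in Lemma \ref{Lem_step}, and let $e>\cE$ be continuous. There is a regular subsolution $(u',R')$, equal to $(u,R)$ outside $\mathcal J'$, such that
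\[
\dv u'=\dv u,\qquad|u'-u|\le\eta,\qquad\cE'<e,\qquad E(u')>e-\eta\ \text{ on }\mathcal J.
\]
\end{proposition}
\begin{proof}
Adding to $R$ a multiple $\rho(t)I$, with $\rho\ge0$ smooth and supported in $\mathcal J'$, we may assume that $\cE<e$ everywhere and $\cE>e-\eta/2$ on $\mathcal J$. Choose $K$ so large that $\Upsilon(R)=0$ on $\mathcal J'\times\T$. Apply Lemma \ref{Lem_step} $n$ times, with this $K$ and a tolerance $\eta'$. The velocity and the total energy change by at most $n\eta'$, and $\int\Upsilon\le n\eta'$ on $\mathcal J'$ at every stage. Hence on $\mathcal J$
\[
\int\tr R'\le(1-\gamma)^n\int\tr R+n\eta'+\eta'/\gamma .
\]
Take first $n$ large and then $\eta'$ small.
\end{proof}

\section{Proof of Theorem \ref{Th_rel}}\label{Sec_rel}

Strong convergence will always be deduced from the identity
\begin{equation}\label{polar}
\|v-u\|_{H^1}^2=2E(v)-2E(u)-2\int m\cdot(v-u)\,dx,\qquad u\in H^2,\ v\in H^1 .
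\end{equation}

Let $(u_1,R_1)$ be given by Lemma \ref{Lem_reg}, with $\eta/2$ in place of $\eta$. Its last assertion implies $\|\dv u_1\|_{L^\infty}\le\|\dv u\|_{L^\infty}$. Exhaust $\mathcal I$ by compact intervals $\mathcal J_n\subset\operatorname{int}\mathcal J_{n+1}$. Obtain $(u_{n+1},R_{n+1})$ from $(u_n,R_n)$ by Proposition \ref{Prop_red}, with $\mathcal J=\mathcal J_n$, $\mathcal J'=\mathcal J_{n+1}$ and a tolerance $\eta_n>0$ such that
\[
\eta_n\le2^{-n-1}\min_{\mathcal J_{n+1}}\eta,\qquad
\eta_n\Big(1+\max_{k\le n}\sup_{\mathcal J_{n+1}}\|m_k\|_{L^2}\Big)\le2^{-n}.
\]
Then $u_n$ converges locally uniformly to a function $v$ with $|v-u|\le\eta$ and $\dv v=\dv u_1$. For $t\in\mathcal J_{n-1}$ we have
\[
\frac1d\int\tr R_n<e-E(u_n)<\eta_{n-1}.
\]
For such $t$ and $k>n$, identity \eqref{polar} and $E(u_k)<e$ give
\[
\|u_k-u_n\|_{H^1}^2\le2\eta_{n-1}+2^{2-n}.
\]
Thus $u_n\to v$ in $H^1$ and $R_n\to0$ in $L^1$, locally uniformly in time. It follows that $v$ is a weak solution with $E(v)=e$.

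Since $E(u)<e$, we have $v\ne u$. As $\eta$ can be decreased at will, there are infinitely many such solutions. \qed

\section{Proof of Theorem \ref{Th_ex}}\label{Sec_ex}

{\bf Data in $H^2$.} Take the subsolution from Corollary \ref{Cor_sub} with $\delta/2$ in place of $\delta$. Apply Theorem \ref{Th_rel} on $(0,\infty)$ with $e=E(u_0)+\delta$ and $\eta(t)=t$. The resulting solutions tend to $u_0$ in $L^2$ as $t\to0$, and so have the required properties.

\medskip
\noindent{\bf Generic data.} Fix $\delta>0$. It suffices to find a residual set $\mathcal G_\delta$ of data $u_0$ which admit a weak solution in $C((0,\infty);H^1)$ whose energy, for $t>0$, is a constant in $(E(u_0)+\delta/2,E(u_0)+\delta)$. Indeed, we can then take $\mathcal G=H^2\cup\bigcap_k\mathcal G_{2^{-k}}$, and different $k$ give different solutions.

Call $(u,R,e)$ a \emph{triple of level $n$} if $(u,R)$ is a regular subsolution on a neighbourhood of $[0,n]$, $e$ is a constant, and
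\[
\cE<e\ \text{ on }[0,n],\qquad E(u)>e-1/n\ \text{ on }[1/n,n].
\]

\begin{lemma}\label{Lem_next}
Let $(u,R,e)$ be a triple of level $n$ and let $\eta>0$. Consider all triples $(u',R',e)$ of level $n+1$ with $\sup_{[0,n]}\|u'-u\|_{L^2}<\eta$. Their initial values $u'(0)$ are dense in some ball of $H^1$ centred at $u(0)$.
\end{lemma}
\begin{proof}
Let $0<r<1$, and let $v_0\in H^2$ satisfy $\|v_0-u(0)\|_{H^1}<r$. Apply Proposition \ref{Prop_sub} to $v_0$ with
\[
T=n+2,\qquad\varrho=r,\qquad\nu=0,\qquad f=-\mathbf 1_{[0,n]}\dv R ,
\]
and denote the result by $(v,\tilde R)$. Then $(v,\tilde R+\mathbf 1_{[0,n]}R)$ is a subsolution on $(0,n+2)$. By Lemma \ref{Lem_stab}, $\|v-u\|_{H^1}^2\le Cr$ on $[0,n]$, with $C$ independent of $v_0$. By \eqref{enineq}, $E(v)$ does not increase after time $n$. Hence, if $r$ is small, the total energy of this subsolution is bounded by a constant less than $e$, and $\|v-u\|_{L^2}<\eta/2$ on $[0,n]$.

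Regularize it by Lemma \ref{Lem_reg} and move the origin of time to a small $s>0$. Since $v\in C([0,n+2);H^1)$, we obtain a regular subsolution on a neighbourhood of $[0,n+1]$, with total energy less than $e$, which is as close to $v$ in $C([0,n+1];H^1)$ as we wish. Finally, apply Proposition \ref{Prop_red} with $\mathcal J=[\frac1{n+1},n+1]$ and $\mathcal J'\subset(0,\infty)$, which does not change the initial value. As $H^2$ is dense in $H^1$, the lemma follows.
\end{proof}

Apply the last paragraph of this proof to the subsolutions of Corollary \ref{Cor_sub}, with $\delta/2$ in place of $\delta$ and with $e=E(u_0)+\frac34\delta$. It shows that the initial values of the triples of level $1$ satisfying $\delta/2<e-E(u(0))<\delta$ are dense in $H^1$.

We now use the nested balls argument of Banach and Mazur. We construct families $\mathcal F_n$ of disjoint open balls in $H^1$ of radii at most $1/n$. Each ball of $\mathcal F_n$ carries a triple $(u_n,R_n,e)$ of level $n$, is centred at $u_n(0)$ and, for $n>1$, lies in a ball of $\mathcal F_{n-1}$. If $u_1,\dots,u_{n-1}$ belong to its predecessors, we put
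\[
\eta_n=2^{-n}\Big(1+\max_{k\le n}\sup_{[0,k]}\|m_k\|_{L^2}\Big)^{-1},
\]
and we require the ball to be contained in the one given by Lemma \ref{Lem_next} for $\eta=\eta_n$.

Let $\mathcal F_1$ be a maximal disjoint family of such balls on which $\delta/2<e-E(\cdot)<\delta$. Inside each ball of $\mathcal F_n$ choose a maximal disjoint family of such balls of level $n+1$, with the same $e$ and with $\sup_{[0,n]}\|u_{n+1}-u_n\|_{L^2}<\eta_n$. These form $\mathcal F_{n+1}$. By maximality and Lemma \ref{Lem_next}, the union of each $\mathcal F_n$ is dense. The intersection $\mathcal G_\delta$ of these unions is therefore residual.

Each $u_0\in\mathcal G_\delta$ lies in a unique nested sequence of balls. The corresponding $u_n$ converge in $C([0,T];L^2)$, for every $T$, to a function $u$ with $u(0)=u_0$ and $E(u)\le e$. For $t\in[1/n,n]$ and $k>n$, identity \eqref{polar} gives
\[
\|u_k-u_n\|_{H^1}^2\le\frac2n+2^{2-n},\qquad\text{while}\qquad\int\tr R_n\le\frac dn .
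\]
Hence $u$ is a weak solution, $u\in C((0,\infty);H^1)$, and $E(u(t))=e$ for $t>0$. \qed

\section{Proof of Theorem \ref{Th_non}}\label{Sec_non}

Fix $v_0\in H^2$ and $0<\delta<1$. We shall find an admissible datum $u_0$ within distance $C\sqrt\delta$ of $v_0$ in $H^1$. Take the subsolution and the time $T$ given for $v_0$ by Corollary \ref{Cor_sub}. Choose a continuous function $e_*$ which is strictly decreasing on $[0,T+2]$ and satisfies
\[
E(v_0)+\delta<e_*<E(v_0)+2\delta\ \text{ on }[0,T+1],\qquad e_*=\tfrac12|\bar v_0|^2\ \text{ on }[T+2,\infty).
\]
Lemma \ref{Lem_reg} gives a regular subsolution $(u_1,R_1)$ on $(0,T+2)$ with total energy less than $e_*$, such that $u_1(t)\to v_0$ in $H^1$ as $t\to0$ and $u_1=\bar v_0$ for $t\ge T+1$. Fix $t_1\in(0,1)$ so small that
\[
\|u_1(t_1)-v_0\|_{H^1}\le\delta,\qquad e_*(t_1)-E(u_1(t_1))\le3\delta .
\]

{\bf Removing the stress at one time.} As in \cite{DS}, we perturb the subsolution on shrinking time intervals. Obtain $(u_{n+1},R_{n+1})$ from $(u_n,R_n)$ by Proposition \ref{Prop_red}, with $e=e_*$ and
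\[
\mathcal J=\{t_1\},\qquad\mathcal J'=\big[(1-2^{-n})t_1,(1+2^{-n})t_1\big],\qquad
\eta_n=2^{-n}\delta\Big(1+\max_{k\le n}\|m_k(t_1)\|_{L^2}\Big)^{-1}.
\]
The sequence $u_n$ converges uniformly to a continuous function $u_\infty$. By \eqref{polar}, $u_n(t_1)$ converges in $H^1$ to $u_0:=u_\infty(t_1)$, and
\[
E(u_0)=e_*(t_1),\qquad\|u_0-u_1(t_1)\|_{H^1}^2\le8\delta,\qquad\bar u_0=\bar v_0 .
\]

On compact subsets of $(t_1,T+2)$ the sequence $(u_n,R_n)$ is eventually constant. Its limit $(u_\infty,R_\infty)$ is thus a regular subsolution on $(t_1,T+2)$ with total energy less than $e_*$. Since $u_\infty=\bar u_0$ near $t=T+2$, its extension by $(\bar u_0,0)$ is a subsolution on $(t_1,\infty)$ with total energy at most $e_*$. Moreover, $\dv u_\infty=\dv u_1$ is bounded for $t\ge t_1$. We now move the origin of time to $t_1$ and put $T_*=T+2-t_1$.

\medskip
{\bf Prescribing the energy.} Let $e$ be continuous with $e(0)=E(u_0)$ and $e>e_*$ on $(0,\infty)$. Apply Theorem \ref{Th_rel} to $(u_\infty,R_\infty)$ on $(0,\infty)$, with $e_0=e_*$ and $\eta(t)=t$. We get infinitely many weak solutions $u$ with bounded divergence and energy $e$. As $t\to0$, $u(t)$ tends to $u_0$ uniformly and $E(u(t))\to E(u_0)$, so $u(t)\to u_0$ in $H^1$.

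For $e=e_*$, apply Theorem \ref{Th_rel} on $(0,T_*)$, with $e_0$ equal to the total energy of $(u_\infty,R_\infty)$ and $\eta(t)=t(T_*-t)$. By the same argument, the solutions tend, uniformly and in $H^1$, to $u_0$ as $t\to0$ and to $\bar u_0$ as $t\to T_*$. We continue them by the constant $\bar u_0$.

Since $H^2$ is dense in $H^1$ and $\delta$ is arbitrary, the data $u_0$ obtained in this way form a dense set. \qed

\end{document}
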